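\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\av}[1]{\Big\langle\!\!\Big\langle #1 \Big\rangle\!\!\Big\rangle}
\newcommand{\PT}{{\cal T}}

\begin{document}
\title{Structure Functions from Chiral Solitons at Finite $N_C$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the twist--two structure functions of the chiral soliton in the
Nambu--Jona--Lasinio (NJL) model for any odd number of colors $N_C\ge3$,
with the complete Dirac sea and exact isospin projection. All Fock
components are summed into Fredholm determinants. Given a cut--off that
makes the soliton state normalizable, the parton distributions vanish for
$x>1$, are positive, and obey the number and momentum sum rules exactly at
$N_C=3$. With the cranking correction included in the state, they reduce
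to the standard soliton expressions as $N_C\to\infty$. For the projected
static soliton we prove that all moments of $\bar d-\bar u$ are
non--negative, whatever the chiral profile. Its Gottfried sum therefore
cannot exceed $1/3$, and is strictly smaller whenever the polarized
mean--field sea is flavor asymmetric.
\end{abstract}

The aim of this paper is to obtain soliton structure functions that obey
the exact constraints of the parton model for three colors. Weigel,
Gamberg and Reinhardt \cite{WGR} computed structure functions from the
valence level of the NJL soliton. They found a Gottfried sum $S_G$ of
$0.27$ to $0.29$, compared with the measured $0.235\pm0.026$ \cite{NMC}.
Among the problems they left open were the Dirac sea and the projection
onto $0\le x\le1$. The sea has since been included
\cite{Di96,Po99,Wa99,We99,Ta19}, see \cite{We21,Wa26} for reviews, most
recently with a momentum dependent quark mass \cite{So26}. These
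calculations keep the first terms of the $1/N_C$ expansion. Their rest
frame (RF) distributions extend beyond $x=1$, positivity can fail
\cite{So26}, and the sign of $\bar d-\bar u$ is found numerically.

The usual cure for the support is Jaffe's transformation
\cite{Ja81,Ga98,Ta19},
\begin{equation}
f(x)=\frac{\theta(1-x)}{1-x}\,f_{\rm RF}\big(-\ln(1-x)\big)\, .
\label{jaffe}
\end{equation}
It moves a parton from $y$ to $1-e^{-y}<y$ and so always loses momentum.
No other fixed redistribution works for all inputs either. Suppose that a
parton at $y$ is spread over $[0,1]$ with mean $\xi(y)$, and that momentum
is conserved for every non--negative input with at least $N_C$ partons and
unit momentum. The inputs $n\,\delta(y-1/n)$ with real $n\ge N_C$ give
$\xi(y)=y$ for $y\le1/N_C$. The input
$\frac14\delta(y-2)+N_C\,\delta(y-\frac{1}{2N_C})$ then gives $\xi(2)=2$,
which is impossible. One thus has to return to the many--body state.

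Equal--time momentum projection of that state, as used for bag models
\cite{bag}, gives the right support but has difficulties with the
normalization. Closest to the present work is the light--cone wave
function of Petrov and Polyakov \cite{PP}. It permits exact projection,
but has been evaluated sector by sector, up to five \cite{DP} and seven
\cite{Lo08} partons, in the latter case without exchange terms. As noted
in \cite{Lo08}, one could treat either the whole sea or the exact
rotations. Here we treat both. We then prove an inequality for the
Gottfried sum and establish the large--$N_C$ limit.

\section*{The Nucleon from the Soliton on the Null Plane}

We first specify the soliton state and project it onto nucleon quantum
numbers. We write $N=N_C$. The quarks move according to
\begin{equation}
h=\boldsymbol\alpha\cdot\boldsymbol p+\beta m\,
\exp\big(i\gamma_5\boldsymbol\tau\cdot\hat{\boldsymbol r}\,\Theta(r)\big)\, .
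\end{equation}
On the null plane their modes are labeled by $k=k^0+k^3$,
$\boldsymbol k_\perp$, helicity and isospin. Let $P_\pm$ project onto the
spaces ${\cal H}_\pm$ of modes with $\pm k>0$. In the vacuum ${\cal H}_-$
is filled, and a hole is an antiquark with plus momentum $|k|$.

We take from ref.\ \cite{PP} that the state in which the valence level and
the Dirac sea of $h$ are occupied factorizes in color,
\begin{equation}
\Phi=\phi^{\otimes N}\, ,\qquad
\phi\propto a^\dagger(F)\exp\big(a^\dagger Wb^\dagger\big)|0\ra\, ,
\qquad\|\phi\|=1\, .
\label{state}
\end{equation}
Here $F\in{\cal H}_+$, $F\neq0$, is the one--quark amplitude and
$W:{\cal H}_-\to{\cal H}_+$ is the pair amplitude. Neither is expanded in
the chiral field. Equivalently, $\phi$ is the Slater determinant whose
occupied space $V$ is spanned by $F$ and the vectors $\chi+W\chi$ with
$\chi\in{\cal H}_-$. We call the orthogonal projector onto this space
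$\Pi$.

The model needs a cut--off. Our basic assumption is that it is imposed on
the amplitudes, such that
\begin{equation}
\|F\|<\infty\, ,\qquad \|W\|^2={\rm Tr}\,W^\dagger W<\infty\, .
\label{hs}
\end{equation}
One may, for example, restrict the invariant mass of the pair, cf.\
\cite{SSW}. The $n$--pair term of the exponential in (\ref{state}) then has
squared norm at most $\|W\|^{2n}/n!$. Hence all moments of the parton
number are finite, and finite dimensional approximations to $F$ and $W$
converge in the matrix elements of bounded one--body operators.

Two symmetries of $h$ preserve the null plane. One is the grand spin
component $G_3=J_3+T_3$, with $T_a$ the isospin. The other is the
antiunitary map
\begin{equation}
\PT:\ \Psi(\xi)\ \to\ \beta\,\Sigma_2\tau_2\,\Psi^*(-\xi)\, ,
\qquad\PT^2=1\, ,
\end{equation}
which combines parity, time reversal and an isospin flip. It leaves momenta
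unchanged and reverses helicity and isospin. Both symmetries map $V$ onto
itself, so we may choose
\begin{equation}
\PT F=F\, ,\qquad\PT W=W\PT\, ,\qquad G_3\phi=0\, .
\label{symm}
\end{equation}
Real, axially symmetric cut--off functions maintain these relations.

A soliton rotating with angular velocity $\boldsymbol\Omega$ also has a
state of the form (\ref{state}). We label it by its isospin per color,
$j_a=\la T_a\ra=\alpha^2\Omega_a/N$, where $\alpha^2$ is the moment of
inertia. We assume $F$ and $W$ to be differentiable at $j=0$ in the norms
(\ref{hs}). The cranking correction is $\phi_a=\partial\phi/\partial j_a$.
With a suitable phase convention it obeys
\begin{equation}
\la\phi|\phi_a\ra=0\, ,\quad
2\,{\rm Re}\la\phi|T_a|\phi_b\ra=\delta_{ab}\, ,\quad
\PT\phi_a=-\phi_a\, ,\quad G_3\phi_a=i\epsilon_{3ab}\phi_b\, .
\label{crank}
\end{equation}
We set $\phi_0=\phi$, $\Phi_0=\Phi$ and
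$\Phi_a=N^{-1}\partial\Phi/\partial j_a$. Let $R(A)$ represent the
isorotation $A\in{\rm SU}(2)$ in Fock space, and let $dA$ be the normalized
Haar measure. The nucleon states are
\begin{equation}
|I_3,r\ra=\sum_{\mu=0}^3\,\sum_{r'=\pm1/2}(t_\mu)_{rr'}\,
{\cal P}_{I_3r'}\,\Phi_\mu\, ,\qquad
{\cal P}_{rr'}=2\int dA\,A^*_{rr'}R(A)\, ,
\label{nucl}
\end{equation}
with $t_0=1$ and $t_a=\eta\,\tau_a/2$. For $\eta=0$ this is the
Peierls--Yoccoz projection \cite{PY} of the static soliton, which was
applied to hedgehogs in \cite{GRB,DP,Lo08}. For $\eta=1$ it includes the
cranking correction, with $\alpha^2\Omega_a$ replaced by the matrix
$\tau_a/2$. The idea of projecting a cranked state is due to Peierls and
Thouless \cite{PTh}.

The states (\ref{nucl}) are color singlets with isospin $1/2$. By
(\ref{crank}) and ${\cal P}_{I_3r'}T_3=r'{\cal P}_{I_3r'}$, acting with
$J_3=G_3-T_3$ replaces $t_\mu$ by
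$-\frac12[\tau_3,t_\mu]-\frac12t_\mu\tau_3=-\frac12\tau_3t_\mu$. Their
helicity is therefore $-r$. Since $\PT$ commutes with $R(A)$ and
$A^*=\tau_2A\tau_2$, it maps $|I_3,r\ra$ to $\pm|{-I_3},-r\ra$. So all four
states have the same norm. We will see that this norm is non--zero for
$\eta=0$, and for any fixed $\eta$ when $N$ is large. At given $N$ it can
thus vanish for at most one value of $\eta$, an accident that we exclude.

\section*{Structure Functions with the Complete Dirac Sea}

Rest frame calculations assign to a parton the fraction $y=k/M_N$. This
replaces the operator $K=\sum_ik_i$ of total plus momentum by its mean
value. A localized state has a spread in $K$, which produces the tail at
$y>1$. We keep the operator and define
\begin{equation}
q_\pm(x)=\Big\la\sum_{i\,\in\,(q,\pm)}\delta\big(x-k_i/K\big)\Big\ra\, ,
\qquad q=q_++q_-\, ,\qquad\Delta q=q_+-q_-\, .
\label{def}
\end{equation}
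The sum covers the quarks or antiquarks of species $q$ with helicity
parallel or antiparallel to that of the normalized state (\ref{nucl}). On
momentum eigenstates this is the standard definition. The operator commutes
with the total momentum and with light--front boosts, so any wave packet of
an exact nucleon gives the exact distribution. Intrinsic operators play the
same role in the nuclear shell model \cite{GS}. Whereas refs.\
\cite{PP,DP,Lo08} select one value of $K$, eq (\ref{def}) averages over it.

As the NJL current is formally free, $F_2=x\sum e_q^2(q+\bar q)$ and
$g_1=\frac12\sum e_q^2(\Delta q+\Delta\bar q)$. In every Fock sector the
fractions $k_i/K$ are positive and add up to one. Quark number and $I_3$
are sharp. Hence for the proton, at any $N$ and $\eta$,
\begin{gather}
q(x)=\bar q(x)=0\quad(x>1)\, ,\qquad
|\Delta q|\le q\, ,\qquad|\Delta\bar q|\le\bar q\, ,\nonumber\\
\int_0^1\!dx\,(u-\bar u)=\frac{N+1}{2}\, ,\quad
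\int_0^1\!dx\,(d-\bar d)=\frac{N-1}{2}\, ,\quad
\sum_{q=u,d}\int_0^1\!dx\,x\,(q+\bar q)=1\, .
\label{rules}
\end{gather}

It remains to evaluate the many--body operator in (\ref{def}) with all
sectors kept. Since the support is compact, the moments
$q_p=\int_0^1dx\,x^pq(x)$ determine the distribution. For $p>0$ the
identity
\begin{equation}
K^{-p}=\frac{1}{\Gamma(p)}\int_0^\infty d\lambda\,\lambda^{p-1}e^{-\lambda K}
\label{lap}
\end{equation}
reduces them to matrix elements of $Oe^{-\lambda K}$. Here $O$ is the sum
over colors of the one--body operator $o=\sum_ik_i^p\,X_i$, and $X$ is a
helicity--isospin matrix. For $p=0$ one sets $\lambda=0$ and drops the
integral.

If $O$ is an isoscalar, eq (\ref{nucl}) gives
\begin{equation}
\la I_3,r|Oe^{-\lambda K}|I_3,r\ra
=2\int dA\sum_{\mu\nu}(t_\nu A^\dagger t_\mu)_{rr}\,B_{\mu\nu}\, ,\qquad
B_{\mu\nu}=\la\Phi_\mu|Oe^{-\lambda K}R(A)|\Phi_\nu\ra\, .
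\end{equation}
For an isovector, the Wigner--Eckart theorem replaces $O_3$ by the
isoscalar $\frac43I_3\,O_bT_b$. The factor $T_b$, acting on ${\cal P}$,
changes $A^\dagger$ into $A^\dagger\tau_b/2$. The sum or difference of the
two helicities is a trace with a matrix $S=1$ or $S=-\tau_3$. All proton
moments therefore take the form
\begin{equation}
q_p=\frac1Z\int_0^\infty\frac{d\lambda\,\lambda^{p-1}}{\Gamma(p)}
\int dA\sum_{\mu\nu}w_{\mu\nu}B_{\mu\nu}\, ,\qquad
w_{\mu\nu}=\tfrac12\,{\rm tr}\big(S\,t_\nu A^\dagger L\,t_\mu\big)\, ,
\label{master}
\end{equation}
with the following entries. The index $b$ is summed and $\sigma$ is twice
the parton helicity.
\begin{center}
\begin{tabular}{c|cccc}
 & $u+d$ & $u-d$ & $\Delta u+\Delta d$ & $\Delta u-\Delta d$\\ \hline
$X$ & $1$ & $\tau_b$ & $\sigma$ & $\sigma\tau_b$\\
$L$ & $1$ & $\tau_b/3$ & $1$ & $\tau_b/3$\\
$S$ & $1$ & $1$ & $-\tau_3$ & $-\tau_3$
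\end{tabular}
\end{center}
Summing over antiquarks in $o$, with their own helicity and isospin, yields
$\bar d\pm\bar u$ and $\Delta\bar d\pm\Delta\bar u$.

The kernels factorize in color. For a single color define
\begin{equation}
z_{\mu\nu}=\la\phi_\mu|e^{-\lambda K}R(A)|\phi_\nu\ra\, ,\qquad
v_{\mu\nu}=\la\phi_\mu|o\,e^{-\lambda K}R(A)|\phi_\nu\ra\, ,
\end{equation}
and $z=z_{00}$, $v=v_{00}$. Distributing $o$, $\phi_a$ and $\phi_b$ over
the colors gives
\begin{align}
B_{00}&=Nz^{N-1}v\, ,\qquad
B_{0b}=z^{N-1}v_{0b}+(N-1)z^{N-2}z_{0b}\,v\, ,\nonumber\\
NB_{ab}&=z^{N-1}v_{ab}
+(N-1)z^{N-2}\big(z_{ab}v+z_{a0}v_{0b}+z_{0b}v_{a0}\big)\nonumber\\
&\quad+(N-1)(N-2)z^{N-3}z_{a0}z_{0b}\,v\, ,
\label{kern}
\end{align}
and $B_{a0}$ is analogous to $B_{0b}$. The normalization, taken at
$\lambda=0$ and $S=L=1$, is
\begin{equation}
Z=\int dA\,z^{N-2}\Big[w_{00}z^2+z\,(w_{0b}z_{0b}+w_{b0}z_{b0})
+\frac{w_{ab}}{N}\big(z\,z_{ab}+(N-1)z_{a0}z_{0b}\big)\Big]\, .
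\label{norm}
\end{equation}

Finally, the overlap of two Slater determinants is the Gram determinant of
their orbitals \cite{Low}. For the unnormalized states (\ref{state}) the
orbitals are $F$ and $\chi+W\chi$, so
\begin{equation}
\la F',W'|F,W\ra=\det\begin{pmatrix}F'^\dagger F&F'^\dagger W\\
W'^\dagger F&1+W'^\dagger W\end{pmatrix}.
\label{det}
\end{equation}
By (\ref{hs}) $W'^\dagger W$ is of trace class. The formula thus carries
over from finite dimensions as a Fredholm determinant. The operator
$e^{-\lambda K}R(A)$ acts as
\begin{equation}
F\to u_+F\, ,\quad W\to u_+Wu_-\, ,\qquad
u_+=e^{-\lambda k}A\, ,\quad u_-=e^{-\lambda|k|}A^\dagger\, .
\label{act}
\end{equation}
Hence $z$ is a ratio of two determinants (\ref{det}). To insert $o$ for
quarks one replaces $u_+$ by $(1+\epsilon k^pX)u_+$ and differentiates at
$\epsilon=0$. For antiquarks one varies $u_-$ instead. The indices $a,b$
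denote derivatives of the normalized overlap with respect to $j$ in the bra
and the ket. Eqs (\ref{master})--(\ref{act}) contain every Fock component
and every exchange term.

Below we write
\begin{equation}
A=e^{i\boldsymbol\theta\cdot\boldsymbol\tau/2}=c+is\,\tau_n\, ,\qquad
c=\cos\tfrac\theta2\, ,\quad s=\sin\tfrac\theta2\, ,\quad
\tau_n=\boldsymbol\tau\cdot\boldsymbol\theta/\theta\, .
\end{equation}
For odd $N$ the integrands are even under $A\to-A$, so we restrict them to
$\theta<\pi$, where $c>0$.

\section*{The Gottfried Sum at Finite $N_C$}

In this section $\eta=0$. We show that for every odd $N\ge3$ and all
amplitudes obeying (\ref{hs}) and (\ref{symm}),
\begin{equation}
\int_0^1dx\,x^p\,(\bar d-\bar u)\ge0\, ,\qquad
\int_0^1dx\,x^p\,(u-d)\ge0\qquad\mbox{for all real }p\ge0\, .
\label{sign}
\end{equation}
Moreover $S_G=\frac13-\frac23\int_0^1dx\,(\bar d-\bar u)$ satisfies
\begin{equation}
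S_G\ \le\ \frac13-\frac N9\av{s^2\,\big\|P_-[\tau_n,\Pi]\big\|^2}\, .
\label{gott}
\end{equation}
The norm is that of (\ref{hs}). The double bracket is the normalized
average over $\theta<\pi$ with weight $c\,z^NdA$ at $\lambda=0$, and this
weight is non--negative.

To prove this, let $f(k)\ge0$ be bounded and take
$o_b=\psi^\dagger f\tau_b\psi$, with $\psi$ the null--plane quark field.
There is no normal ordering constant because $\tau_b$ is traceless. On
${\cal H}_+$ the operator $o_3$ counts $u-d$ with weight $f$. On
${\cal H}_-$ it counts $\bar d-\bar u$, since a $\bar d$ is a missing $d$.

We first restrict ${\cal H}_\pm$ to finitely many real functions of the
momenta, times helicity and isospin. This preserves isospin and $\PT$. The
restricted $f$ is still non--negative and commutes with both. Let $e_l$ be
an orthonormal eigenbasis of $\Pi\tau_n\Pi$ in $V$, with eigenvalues
$b_l\in[-1,1]$. As $\PT$ commutes with $\Pi$ and reverses $\tau_n$, the
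vectors $\PT e_l$ form an eigenbasis with eigenvalues $-b_l$. Therefore
\begin{equation}
z=\det\nolimits_V(\Pi A\Pi)=\prod_l(c+isb_l)
=\prod_{b_l=0}c\ \prod_{b_l>0}(c^2+s^2b_l^2)>0\, .
\label{zpos}
\end{equation}
This pairing by time reversal is familiar from shell model Monte Carlo
methods \cite{LJKO}. Here it also fixes the sign of the isovector
insertion. Differentiating $\det_V(\Pi e^{\epsilon f\tau_n}A\Pi)$ gives,
for the component of $o_b$ along $\boldsymbol\theta$,
\begin{align}
\frac vz&=\sum_l\frac{\la e_l|f(c\,\tau_n+is)|e_l\ra}{c+isb_l}\nonumber\\
&=\sum_l\frac{\la e_l|f(c^2\tau_n+s^2b_l)|e_l\ra}{c^2+s^2b_l^2}
+isc\sum_l\frac{\la e_l|f(1-b_l\tau_n)|e_l\ra}{c^2+s^2b_l^2}\, .
\end{align}
The first sum in the last line does not depend on the choice of eigenbasis,
yet changes sign under $e_l\to\PT e_l$. So it vanishes. In (\ref{master})
we have $w_{00}=-is\,\theta_b/(3\theta)$, while $Z=\int dA\,c\,z^N$. The
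proton expectation value is thus
\begin{equation}
\la O_3\ra=\frac N3\av{s^2\sum_l
\frac{\la e_l|f(1-b_l\tau_n)|e_l\ra}{c^2+s^2b_l^2}}\, .
\label{iso}
\end{equation}
The operators $f$ and $1-b_l\tau_n$ are non--negative and commute. Hence
every term is non--negative. The denominators are at most one, and
\begin{equation}
\sum_l\la e_l|f(1-b_l\tau_n)|e_l\ra
={\rm Tr}\,f(\Pi-\tau_n\Pi\tau_n\Pi)
=\tfrac12\big\|\sqrt f\,[\tau_n,\Pi]\big\|^2\, .
\end{equation}
We conclude that
\begin{equation}
\la O_3\ra\ \ge\ \frac N6\av{s^2\,\big\|\sqrt f\,[\tau_n,\Pi]\big\|^2}\, .
\label{bound}
\end{equation}

We now remove the restriction to finitely many modes. The kernels $z$ and
$v$ converge uniformly in $A$. So does the commutator in the norm
(\ref{hs}), because $[\tau_n,\Pi]=[\tau_n,\Pi-P_-]$ and $\Pi-P_-$ depends
continuously on $F\neq0$ and $W$ in that norm. In the limit $z\ge0$, and
$z>0$ near $A=1$. Thus $Z>0$ and (\ref{bound}) persists. The choices
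$f=P_\pm$ give (\ref{sign}) for $p=0$, and $f=P_-$ gives (\ref{gott}).

For $p>0$ we use (\ref{lap}). Since $K$ commutes with $O_3$ and
${\cal P}$, the integrand is a positive multiple of $\la O_3\ra$ in the
state projected from $e^{-\lambda K/2}\Phi$. By (\ref{act}) this is again a
$\PT$--invariant state of the form (\ref{state}). So (\ref{bound}) applies
at each $\lambda$ with $f=P_\pm\min(|k|^p,\Lambda)$. We may let
$\Lambda\to\infty$, because $\sum_ik_i^pe^{-\lambda K}$ is bounded by a
multiple of the parton number. This completes the proof.

Eq (\ref{gott}) allows $S_G=1/3$ only if $P_-[\tau_a,\Pi]=0$ for all $a$.
Then the antiquark density matrix $P_-(1-\Pi)P_-$ is an isoscalar, and the
mean--field value of $\Delta\bar u-\Delta\bar d$ vanishes identically.
{\it Any flavor asymmetry of the polarized mean--field sea therefore forces
$S_G<1/3$.} Such an asymmetry is a standard feature of the chiral soliton
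\cite{Di96,So26}.

For an impression of the size, consider a dilute sea. By this we mean that
the largest singular value of $W$ tends to zero at fixed $\|W\|$. Then
(\ref{det}) becomes $F'^\dagger F\exp({\rm Tr}\,W'^\dagger W)$. Splitting
$W$ into parts that commute and anticommute with $\tau_n$, we find for
$f=P_-$
\begin{equation}
z^N=c^Ne^{-\kappa s^2}\, ,\qquad \frac{Nv}{z}=isc\,\kappa\, ,\qquad
\kappa=\frac N2\big\|[\tau_n,W]\big\|^2\, .
\end{equation}
If $\Phi$ contains on average $\bar n$ isovector pairs, distributed
isotropically in isospin, then $\kappa=4\bar n/3$. For $N=3$ and $t=s^2$,
\begin{equation}
S_G=\frac13-\frac{8\bar n}{27}\,
\frac{\int_0^1dt\,t^{3/2}(1-t)^{3/2}e^{-4\bar nt/3}}
{\int_0^1dt\,t^{1/2}(1-t)^{3/2}e^{-4\bar nt/3}}
=\frac13-\frac{\bar n}{9}+\frac{\bar n^2}{54}-\frac{\bar n^3}{972}+\dots
\end{equation}
About one such pair would account for the measured value. This is only an
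illustration, as we have not computed $\bar n$ from a profile.

\section*{Structure Functions for Large $N_C$}

We return to general $\eta$ and let $N\to\infty$ at fixed $\phi_\mu$,
assuming that all moments of $K$ are finite in these states. Single
brackets now refer to the one--color state $\phi$. We set
$\delta Y=Y-\la Y\ra$, $\bar K=\la K\ra$ and $C_a=\la T_a^2\ra$. Since
$T_a$ has half--integer eigenvalues, $C_a\ge1/4$. The mean total momentum
$M=N\bar K$ plays the role of the soliton mass \cite{Di96}. We will show
that
\begin{align}
M^p(u+d)_p&=N\la o\ra+{\cal O}(1)\, ,&
M^p(u-d)_p&=\tfrac16\textstyle\sum_bD_b[o_b]+{\cal O}(1/N)\, ,\nonumber\\
M^p(\Delta u-\Delta d)_p&=-\tfrac13N\la o_3\ra+{\cal O}(1)\, ,&
M^p(\Delta u+\Delta d)_p&=-\tfrac12D_3[o]+{\cal O}(1/N)\, ,
\label{limit}
\end{align}
and likewise for antiquarks. Here $o$ is the operator of the respective
channel and
\begin{equation}
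D_b[o]=\eta\,\frac{\partial\la o\ra}{\partial j_b}
+(1-\eta)\,\frac{\la o\,T_b\ra}{C_b}\, .
\label{resp}
\end{equation}
The left column of (\ref{limit}) gives the moments in $y=k/M$ of the
mean--field distributions \cite{Di96}. For $\eta=1$ the right column is the
linear response to $\boldsymbol\Omega$ divided by $\alpha^2$. This is the
cranking prescription of refs.\ \cite{WGR,Po99,Wa99}, applied with the
cut--off (\ref{hs}). For $\eta=0$ the right column is an equal--time
correlation, which in general has a different value.

The derivation uses Laplace's method. For $\lambda\ge\epsilon>0$ we have
$|z|\le\la e^{-\epsilon K}\ra<1$. By (\ref{symm}) the one--quark sector
contributes to $z$ in proportion to $c$. If $p_1>0$ is its probability,
then $|z|\le1-p_1(1-c)$. The $z_{\mu\nu}$ are bounded. So is
$\int d\lambda\,\lambda^{p-1}|v_{\mu\nu}|$, by the Schwarz inequality and
$k_i\le K$. Up to exponentially small terms, therefore, only a neighborhood
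of $\lambda=\theta=0$ contributes. There
\begin{equation}
z^N\simeq\exp\Big(-M\lambda-\frac N2\sum_aC_a\theta_a^2\Big)\, ,
\end{equation}
the quadratic form being diagonal by axial symmetry. We count
$\lambda\sim1/N$ and $\theta\sim1/\sqrt N$. The $\lambda$ integral supplies
the factor $M^{-p}$, and the averages are
\begin{equation}
\lambda\to\frac pM\, ,\qquad\lambda^2\to\frac{p(p+1)}{M^2}\, ,\qquad
\theta_a\theta_b\to\frac{\delta_{ab}}{NC_a}\, .
\label{aver}
\end{equation}
Terms of relative order $1/\sqrt N$ are odd in $\boldsymbol\theta$ and drop
out. The left column of (\ref{limit}) now follows from $w_{00}B_{00}$ at
the origin.

In the right column $o$ is odd under $\PT$, so $\la o\ra=0$ and
$v\simeq i\sum_a\theta_a\la oT_a\ra$. From (\ref{crank}),
\begin{equation}
z_{0b}+z_{b0}\simeq i\theta_b\, ,\qquad
v_{0b}+v_{b0}\simeq\partial\la o\ra/\partial j_b\, .
\end{equation}
The traces are $w_{00}\simeq-i\gamma\theta_b$ and
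$w_{0a}\simeq w_{a0}\simeq\eta\gamma\delta_{ab}$. Here $\gamma=1/6$ for
each $b$ in $u-d$, and $\gamma=-1/2$ with $b=3$ in $\Delta u+\Delta d$. By
(\ref{kern}) $B_{ab}/z^N$ is of order $1/\sqrt N$. The integrand is thus
\begin{equation}
\gamma\,z^N\Big[\eta\,\frac{\partial\la o\ra}{\partial j_b}
+(1-\eta)\,N\theta_b\sum_a\theta_a\la oT_a\ra
+{\cal O}(1/\sqrt N)\Big]\, ,
\end{equation}
and (\ref{aver}) gives (\ref{resp}). For $\eta=1$ the isospin generated by
the projection cancels, so the rotation is not counted twice.

The same expansion yields the first correction to $u+d$. In this channel
$w_{0b}$ and $w_{b0}$ are of order $\theta$, so the $\eta$ dependent terms
are of relative order $1/N$. To that order they equal the corresponding
terms in (\ref{norm}) and cancel. As $o$, $K$ and
$\boldsymbol\theta\cdot\boldsymbol T$ commute, the rest is a cumulant
expansion. Terms linear in $\boldsymbol\theta$ vanish by $\PT$, and
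\begin{align}
\frac vz&=\la o\ra-\lambda\la o\,\delta K\ra
-\frac12\sum_a\theta_a^2\la\delta o\,T_a^2\ra+\dots\, ,\nonumber\\
\ln\frac{z(\lambda,A)}{z(0,A)}&=-\lambda\bar K
+\frac{\lambda^2}{2}\la(\delta K)^2\ra
+\frac\lambda2\sum_a\theta_a^2\la\delta K\,T_a^2\ra+\dots\, .
\end{align}
Applying (\ref{aver}) we obtain
\begin{align}
M^p(u+d)_p=N\la o\ra&-p\,\frac{\la o\,\delta K\ra}{\bar K}
+\frac{p(p+1)}{2}\,\frac{\la o\ra\la(\delta K)^2\ra}{\bar K^2}\nonumber\\
&-\sum_a\frac{1}{2C_a}\Big\la\Big(\delta o
-p\la o\ra\frac{\delta K}{\bar K}\Big)T_a^2\Big\ra+{\cal O}(1/N)\, .
\label{recoil}
\end{align}
When quarks and antiquarks are added at $p=1$ we have $o=K$, and the
correction vanishes as (\ref{rules}) requires.

As a check, let $W=0$ and $\eta=0$, and let $F$ be a spin--isospin singlet
with momentum density $ke^{-k}$. Then (\ref{def}) can be integrated
directly and gives $u+d\propto x(1-x)^{2N-3}$. Hence
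$M^2(u+d)_2=12N^2/(2N+1)=6N-3+\dots$, while (\ref{recoil}) gives $6N-12+9$.
At $N=3$ the distribution is $60\,x(1-x)^3$ and carries all the momentum.
The transformation (\ref{jaffe}) retains only $39/49$ of it.

\section*{Conclusions}

We have expressed the structure functions $F_2$ and $g_1$ of the NJL
soliton through determinants that contain the whole Dirac sea, with exact
isospin projection. Support, positivity and the number and momentum sum
rules hold together at $N_C=3$. With cranking the standard large--$N_C$
expressions are recovered in all four spin--flavor channels. For the
projected static soliton, the sign of the Gottfried sum rule violation
follows from the Slater form of the state and one antiunitary symmetry, to
all orders in the chiral field.

The construction needs a normalizable state and so does not cover
Pauli--Villars subtraction. The inequalities (\ref{sign}) are proved for
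moments and for $\eta=0$. We do not claim them point by point in $x$ or
for the cranked state. The states (\ref{nucl}) are not exact eigenstates,
and meson loops contribute at the same order as the correction in
(\ref{recoil}). A numerical evaluation for self--consistent profiles, the
twist--three part of $g_2$ and the extension to three flavors remain to be
done.

\end{document}
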